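# Exact aging law and effective friction of a thermal active glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that the effective temperature of a thermal active glass rises with its age, whereas numerical mode-coupling theory suggests that activity only shifts the glass transition. We settle this question for spherical glasses with pair interactions, including the spherical Sherrington–Kirkpatrick model, throughout the glass phase and for any persistence time. We derive the two-time correlation function beyond leading order and show that the effective temperature approaches an explicit limit as a power of the age. No bounded time-dependent temperature reproduces the leading correction. One constant temperature together with one constant friction does reproduce it, with an error of order the inverse age. For interacting particles in any smooth potential, we also derive a lower bound on the relative entropy between active and passive trajectories, valid at every age and for every temperature and friction protocol.

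***Introduction –*** A glass quenched to low temperature relaxes ever more slowly as its age $t_w$ grows. Dense assemblies of self-propelled particles age too. Since self-propulsion resembles heating, it is natural to ask whether an active glass ages like a hotter passive one.

Existing answers disagree. Mandal and Sollich [1] found effectively thermal aging in athermal simulations at small persistence time. Janzen and Janssen [2] simulated thermal active Brownian particles (ABPs) and compared them with passive glasses at two higher temperatures. The active glass relaxed more slowly when young and faster when old. They concluded that its effective temperature increases with age, so that no passive mapping exists. Kolya, Gov, and Nandi [3] then solved a schematic mode-coupling theory numerically. They found overlapping active and passive relaxation times at equal distance from the respective critical points.

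Analytical work covers the steady state of driven $p$-spin glasses [4] and active trap models [5]. Closest to our setting, Ikeda [6] solved the steady state of an active spherical model and left its aging dynamics open. Aging in the passive spherical model is well understood [7–9]. To our knowledge, no law for the age-dependent temperature of Ref. [2] has been derived in an interacting system.

Here we derive such a law for spherical glasses, with no aging ansatz and no expansion in the activity. A shifted temperature suffices at leading order, as in Ref. [3], while the next order makes it drift with age, as in Ref. [2]. We prove that this drift comes from a constant effective friction. We then return to the particle model of Ref. [2], where we exclude a mapping of full trajectories under an explicit condition on the forces. The theorems are proved in the Supplemental Material.

***Model details –*** We consider $N$ two-dimensional ABPs with unit friction,

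$$
\dot{\mathbf r}_i=\mathbf F_i+f\mathbf n_i+\sqrt{2T}\,\boldsymbol\eta_i,\qquad 
\dot\theta_i=\sqrt{2/\tau_r}\,\eta_{\theta,i}, \tag{1}
$$

where $\mathbf n_i=(\cos\theta_i,\sin\theta_i)$ and the $\eta$ are independent unit white noises. Each component of the total noise has covariance $2D(\xi)$ at time lag $\xi$, with

$$
D(\xi)=T\delta(\xi)+\frac{f^2}{4}e^{-|\xi|/\tau_r},\qquad 
T_+\equiv\int D(\xi)\,d\xi=T+\frac{f^2\tau_r}{2}. \tag{2}
$$

Thus $T_+$ is the effective temperature of a free ABP. A passive reference with temperature $\Theta$ and friction $\zeta$ obeys

$$
\zeta\dot{\mathbf r}_i=\mathbf F_i+\sqrt{2\Theta\zeta}\,\boldsymbol\eta_i. \tag{3}
$$

In a spherical glass the force on $\mathbf r\in\mathbb R^{2N}$ is $\mathbf F=-[A+z(t)]\mathbf r$. The matrix $A$ is symmetric, and $z(t)$ enforces $\langle|\mathbf r|^2\rangle=2N$. We take $N\to\infty$ first. The eigenvalues of $A$ have a density $\rho$ on $[0,\lambda_{\max}]$, with

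$$
\rho(\lambda)=\rho_0\lambda^a[1+O(\lambda)]\quad(\lambda\to0),\qquad 0<a<1 .
$$

We choose units with $\int\rho(\lambda)\lambda^{-1}d\lambda=1$, which puts the passive transition at temperature 1. The spherical Sherrington–Kirkpatrick (SK) model has $\rho=\sqrt{\lambda(4-\lambda)}/2\pi$ and $a=1/2$.

As in Ref. [2], we prepare a steady state at a high temperature $T_i>1$ and quench to $T$ at time zero, keeping the activity fixed. We study

$$
C(t_w,t)=\langle\mathbf r(t_w)\cdot\mathbf r(t_w+t)\rangle/2N .
$$

The same function for a passive glass with unit friction is denoted $C_\Theta$. A constant friction $\zeta$ turns it into $C_\Theta(t_w/\zeta,t/\zeta)$.

***Steady state dynamics –*** A mode of stiffness $k=\lambda+z$ has variance $k^{-1}[T+f^2\tau_r/(2+2k\tau_r)]$ (cf. Refs. [6,10]). Soft modes are therefore at temperature $T_+$ and stiff modes are near $T$. The total variance decreases with $z$, and at $z=0$ it equals

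$$
T_\infty=T+\frac{f^2\tau_r}{2}\int\frac{\rho(\lambda)\,d\lambda}{\lambda(1+\lambda\tau_r)}. \tag{4}
$$

A steady state with $z>0$ exists exactly when $T_\infty>1$. For $f>0$ we have $T<T_\infty<T_+$. In the SK model,

$$
T_\infty=T+\tfrac14f^2\left(\sqrt{1+4\tau_r}-1\right).
$$

From now on we quench into the glass phase, where $q\equiv1-T_\infty>0$. We will need the functions

$$
c(t)=\int\frac{\rho(\lambda)}{\lambda}e^{-\lambda t}d\lambda,\qquad 
S(t)=\int D(\xi)\,c(|t-\xi|)\,d\xi .
$$

Here $S$ is the stationary correlation at $z=0$. Since $c(t)=c_0t^{-a}[1+O(1/t)]$ with $c_0>0$, we have

$$
S(0)=T_\infty,\qquad S(t)=T_+c_0t^{-a}[1+O(1/t)]. \tag{5}
$$

The height and the tail of $S$ thus carry different temperatures. In a passive glass the two coincide.

***Thermal and active effects enter aging through one function –*** The passive model is solved by a linear Volterra equation [7]. Persistent noise makes that equation nonlinear, but its long-time solution can still be found. For $y\geq0$ and $0<x<1$, define

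$$
g(y)=\left[\frac{4(1+y)}{(2+y)^2}\right]^{(1+a)/2},\qquad
B_x=\int_0^x\frac{(1-v)^{-1-a}-1}{v^{1+a}}\,dv-\frac{x^{-a}}a,
$$

$$
\phi(y)=a\left(\frac y2\right)^{a}\left\{\left(1+\frac y2\right)^{-a}B_{2/(2+y)}-\left[1+(1+y)^{-a}\right]B_{1/2}\right\},\qquad \phi(0)=1 .
$$

Differentiation shows that $B_x+B_{1-x}=2B_{1/2}$, which gives $\phi(y)=1+O(y)$. For $a=1/2$ one finds $B_x=2(2x-1)/\sqrt{x(1-x)}$ and

$$
\phi(y)=\frac{1-y/2}{\sqrt{1+y/2}}. \tag{6}
$$

**Theorem 1.** *As $t_w\to\infty$, uniformly for bounded $y=t/t_w\ge0$,*

$$
C(t_w,t)=g(y)\,\bigl[q+\phi(y)S(t)\bigr]+O\!\left(t_w^{-a(2-a)}\right). \tag{7}
$$

*For passive glasses, $q=1-\Theta$ and $S=\Theta c$, and the error is uniform in $0\le\Theta\le\Theta_1<1$.*

The leading term $qg(y)$ has the known passive form [7,8]. In the aging regime the second term is of order $t_w^{-a}$, which exceeds the error. Neither term depends on $T_i$.

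At fixed $t$ and infinite age, Eq. (7) matches a passive glass at temperature $[T_\infty-S(t)]/[1-c(t)]$. This tends to $T$ as $t\to0$, because the active part of $S$ has zero slope at the origin. It tends to $T_\infty$ as $t\to\infty$. This is the counterpart of the crossover from thermal to active dynamics seen in Ref. [2].

***The effective temperature converges as a power of the age –*** Let $\tau_\alpha(t_w)$ be the first time at which $C$ reaches a threshold $C_*\in(0,q]$. Fix $\Theta_1\in(T_\infty,1)$. We define $T_{\rm eff}(t_w)$ as any $\Theta\in[0,\Theta_1]$ for which $C_\Theta(t_w,\tau_\alpha)=C_*$.

**Corollary.** *Let $f>0$ and let $y_*$ solve $qg(y_*)=C_*$. If $C_*<q$, then $\tau_\alpha\simeq y_*t_w$. If $C_*=q$, then*

$$
\tau_\alpha\simeq\left[\frac{8c_0T_+}{(1+a)q}\right]^{1/(2+a)}t_w^{2/(2+a)}. \tag{8}
$$

*In both cases $T_{\rm eff}$ exists for large $t_w$, and*

$$
T_{\rm eff}(t_w)=T_\infty-(T_+-T_\infty)\,c_0\,[\phi(y_*)+o(1)]\,\tau_\alpha^{-a}. \tag{9}
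$$

*Proof.* The case $C_*<q$ follows from Eq. (7) because $g$ decreases strictly and $\phi>0$ near zero.

For $C_*=q$, choose $y_0>0$ with $\phi\ge1/2$ on $[0,y_0]$. On this range the error in Eq. (7) is $o(S)$, and $C<q$ at $y_0$. The first crossing therefore satisfies $g\phi S\simeq q(1-g)$. This forces $t\to\infty$ and $y\to0$. Using Eq. (5) and $1-g\simeq(1+a)y^2/8$ gives Eq. (8).

Finally, at $t=\tau_\alpha$,

$$
\frac{C-C_\Theta}{g}=(\Theta-T_\infty)(1-\phi c)+\phi\,(S-T_\infty c)+O\!\left(t_w^{-a(2-a)}\right).
$$

The left side is continuous in $\Theta$ and, for large $t_w$, changes sign between $0$ and $\Theta_1$. By Eq. (5), every zero obeys Eq. (9). ∎

The effective temperature thus rises toward $T_\infty$ whenever $\phi(y_*)>0$. For $a=1/2$, Eq. (6) gives a sharp criterion: it rises if $\tau_\alpha/t_w$ tends to a value below 2, and it falls if the limit exceeds 2.

In the rising case, an active glass overtakes a passive one held slightly below $T_\infty$ at an age proportional to $(T_\infty-\Theta)^{-1/a}$. Hotter references are overtaken later, as observed in Ref. [2]. A reference with $T_\infty<\Theta<1$, however, remains faster at all large ages.

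For $a=1/2$, Eq. (8) has the exponent $4/5$ known from the passive model [9]. Its prefactor exceeds that of the passive glass with the same plateau by the factor $(T_+/T_\infty)^{1/(2+a)}$. On this time scale, a shifted temperature fails already at leading order.

One might try to repair the mapping by heating or cooling the passive glass as it ages. This is impossible.

**Theorem 2.** *Let $f>0$. There is no bounded measurable temperature protocol $\Theta(u)\ge0$ whose passive correlation function, at unit friction, satisfies*

$$
C_{\Theta(\cdot)}(t_w,yt_w)-C(t_w,yt_w)=o(t_w^{-a})\qquad\text{for every }y>0 .
$$

The protocol may oscillate and may exceed the transition temperature. The constant choice $\Theta=T_\infty$ has error $O(t_w^{-a})$, so it already attains the best possible order.

***An effective friction restores the mapping –*** Equation (5) suggests a different repair. Slowing the passive clock by a factor $\zeta$ leaves the plateau unchanged and multiplies the tail of $S$ by $\zeta^a$. This observation leads to our main result.

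**Theorem 3.** *Let $f>0$ and*

$$
\zeta=(T_+/T_\infty)^{1/a}>1. \tag{10}
$$

*As $t_w\to\infty$, uniformly for bounded $t/t_w$,*

$$
C(t_w,t)=C_{T_\infty}\!\left(\frac{t_w}\zeta,\frac t\zeta\right)+O\!\left(\frac1{t_w}+\frac1{(1+t)^{1+a}}\right). \tag{11}
$$

The active glass ages like a passive glass that is both hotter and more viscous. In the aging regime, Eq. (11) captures every correction larger than $1/t_w$, including those beyond Eq. (7). By Theorem 1, no other constant pair $(\Theta,\zeta)$ with $\Theta<1$ does so.

This explains why the relaxation times cross. Compared with a reference slightly below $T_\infty$, the active glass has extra friction and a slightly higher temperature. The effect of the friction decays as $t_w^{-a}$, while that of the temperature persists.

***Particle trajectories remain distinguishable from passive ones –*** Equation (11) concerns slow relaxation. For full trajectories we can treat the particle model itself. Let $\mathbf F_i=-\nabla_iU$, where $U$ is any smooth potential in a periodic box, and let $T,f>0$. This includes the mixture of Ref. [2] once its core and cutoff are smoothed.

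Let $p$ be the joint density of positions and orientations. Define the free energy per particle $\Phi=N^{-1}\langle U+T\ln p\rangle$ and its drop $\Delta\Phi=\Phi(t_w)-\Phi(t_w+t)$.

**Theorem 4.** *Suppose that $N^{-1}\sum_i\langle|\mathbf F_i|^2\rangle\ge F_0^2>0$ in the active system during $[t_w,t_w+t]$. Take any passive system (3), with any initial distribution and any positive protocols $\Theta(u),\zeta(u)$ such that $\Theta$, $\zeta$, and $1/\zeta$ are bounded. The relative entropy $H$ of the active position trajectories in this window with respect to the passive ones obeys*

$$
\frac HN\ge\frac{f^2}{4T}\left[\mu\,(t-\tau_r)-\frac{f^2t+2\Delta\Phi}{F_0^2}\right],\qquad 
\mu=\frac{\sqrt{T_+}-\sqrt T}{\sqrt{T_+}+\sqrt T}. \tag{12}
$$

Since $\Phi$ is bounded below by its equilibrium value, the sum of $\Delta\Phi$ over successive windows is bounded above. Hence $H/N$ grows at least linearly in time whenever $F_0^2>f^2/\mu$.

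For the parameters $T=0.25$, $f=0.5$, $\tau_r=1$ of Ref. [2], we have $\mu\approx0.101$, and $F_0^2>2.5$ suffices. We have not measured $F_0$, but the condition is mild. In equilibrium $\langle|\mathbf F_i|^2\rangle=T\langle\nabla_i^2U\rangle$, and a single Lennard-Jones neighbor at the potential minimum contributes about 14.

***Conclusions –*** In spherical glasses, the age-dependent effective temperature follows the exact law (9). It arises because the plateau and the slowest modes have different temperatures. A temperature protocol cannot account for both, while a constant temperature and friction can.

Theorems 1–3 are not claims about the Lennard-Jones mixture. Spherical glasses with pair interactions age without activated cage breaking, and they do not reproduce the late crossing that Ref. [2] found even at $\Theta=T_+$. We have also not addressed dynamic heterogeneity. Whether the two-parameter mapping extends to particle glasses can be tested by fitting $\tau_\alpha(t_w)=\zeta\,\tau_\alpha^{\rm passive}(t_w/\zeta;\Theta)$ with constant $\Theta$ and $\zeta$.

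## Supplemental Material

Write $s=t_w$, $m=s+t/2$, and $b=a(2-a)$. The notation $X\lesssim Y$ means that $X$ is at most a constant times $Y$, and $X\asymp Y$ means that both bounds hold. For passive glasses at constant temperature, all constants in Secs. 1–4 are uniform in $\Theta\le\Theta_1<1$.

### 1. Exact equation

The mode averages $V=\langle r_\lambda^2\rangle$ and $P=f\langle r_\lambda n_\lambda\rangle$ obey

$$
\dot V=-2(\lambda+z)V+2P+2T,\qquad \dot P=-(\lambda+z+\tau_r^{-1})P+f^2/2,
$$

with $z=T+\int\rho\,(P-\lambda V)\,d\lambda$. This system is locally Lipschitz and preserves $\int\rho V=1$. The Cauchy–Schwarz inequality gives $|z|\le T+f+\lambda_{\max}$, so the solution is unique and global. Before the quench, $z$ is a constant $z_i>0$.

Define

$$
\gamma(u)=e^{\int_0^uz},\qquad \Gamma=\gamma^2,\qquad \Gamma_\xi(u)=\gamma(u+\xi/2)\,\gamma(u-\xi/2),
$$

$$
K(x)=2\int\rho\,e^{-2\lambda x}d\lambda,\qquad 
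K_i(x)=(T_i-T)\int\frac{\rho\,e^{-2\lambda x}}{\lambda+z_i}\,d\lambda .
$$

Both kernels are decreasing and $\asymp(1+x)^{-1-a}$, and their derivatives are $O((1+x)^{-2-a})$. Each equals a constant times $x^{-1-a}[1+O(1/x)]$. For $K$ the constant is $K_0=a2^{-a}c_0$, and $\int_x^\infty K=c(2x)$.

The variable $\gamma r_\lambda$ relaxes at rate $\lambda$ and is driven by $\gamma$ times the noise. Integrate its equation, multiply the solutions at two times, and average. In terms of the midpoint $u$ and the difference $\xi$ of the two noise times,

$$
\gamma(s)\gamma(s+t)C=K_i(m)+\int d\xi\,D(\xi)\int_{-\infty}^{\sigma_\xi}\Gamma_\xi(u)K(m-u)\,du, \tag{S1}
$$

where $\sigma_\xi=m-|t-\xi|/2$. The term $K_i$ accounts for the extra thermal noise before the quench. At $t=0$ we have $C=1$, and (S1) is a closed equation for $\gamma$.

### 2. A priori bounds

**Lemma 1.** *For $s\ge0$, $\Gamma(s)\asymp(1+s)^{-1-a}$ and $|z(s)|\lesssim(1+s)^{-1}$.*

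*Proof.* We use the following fact twice. Suppose that $h\ge0$ is locally bounded and that, for $s\ge1$,

$$
h(s)\le O(s^{-p})+\kappa\sup_{[(1-\epsilon)s,\,s]}h,\qquad \kappa(1-\epsilon)^{-p}<1. \tag{S2}
$$

Then $h\lesssim s^{-p}$. To see this, multiply by $s^p$ and take the supremum up to any finite time.

Equation (S1) at $t=0$ gives $\Gamma\ge K_i$, which is the lower bound. Using $2\gamma(u)\gamma(v)\le\Gamma(u)+\Gamma(v)$, it also gives

$$
\Gamma(s)\le K_i(s)+\int_0^\infty L(v)\Gamma(s-v)\,dv,\qquad 
L(v)=\int_{-v}^\infty D(\xi)K(v+\xi/2)\,d\xi .
$$

Here $\int L=S(0)=T_\infty<1$ and $L(v)\le T_+K(v/2)$. Integrating over $s$ up to a finite time shows that $\int_{\mathbb R}\Gamma<\infty$. The range $v>\epsilon s$ therefore contributes $O(s^{-1-a})$. For small $\epsilon$, (S2) applies with $\kappa=T_\infty$ and gives the upper bound.

To bound $z$, fix $s_0\ge1$ and split $K=\chi K+(1-\chi)K$. The smooth cutoff $0\le\chi\le1$ equals 1 below $\epsilon s_0/4$, vanishes above $\epsilon s_0/2$, and has $|\chi'|\lesssim1/(\epsilon s_0)$. Set $t=0$ in (S1) and differentiate with respect to $s$ at $s_0$.

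In the $\chi K$ part, use $s-u$ as the integration variable, so that the derivative acts on the two factors $\gamma$. Their arguments lie in $[(1-\epsilon)s_0,s_0]$. The result is at most $2(\Gamma-K_i)\sup|z|$ in modulus, with the supremum over this interval.

In the other part, differentiate the kernel. Since $\int\Gamma_\xi\le\int\Gamma$, this gives $O(s_0^{-2-a})$. The boundary term requires $|\xi|\ge\epsilon s_0/2$ and is exponentially small.

Now use $\Gamma'=2z\Gamma$. We obtain (S2) for $h=|z|$, with $p=1$ and $\kappa=1-\inf_{s\ge0}K_i/\Gamma<1$. This $\kappa$ does not depend on $\epsilon$, so we may take $\epsilon$ small. ∎

### 3. Reduction to a linear equation

For a function $G$ and $m\ge\sigma\ge1$, define

$$
\begin{aligned}
J_K[G](\sigma,m)={}&\int_{-\infty}^{\sigma/2}G(u)[K(m-u)-K(m)]\,du-K(m)\int_{\sigma/2}^\infty G\\
&+\int_{\sigma/2}^{\sigma}[G(u)-G(\sigma)]K(m-u)\,du-G(\sigma)\int_{m-\sigma/2}^\infty K .
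\end{aligned} \tag{S3}
$$

For integrable $G$ we have the identity

$$
\int_{-\infty}^\sigma G(u)K(m-u)\,du=K(m)\int_{\mathbb R}G+G(\sigma)\,c(2m-2\sigma)+J_K[G]. \tag{S4}
$$

Differentiating it gives $\partial_\sigma J_K[G]=-G'(\sigma)\,c(2m-2\sigma)$.

Let $J$ denote (S3) with $K(x)$ replaced by $K_0x^{-1-a}$. We say that $G$ has *order* $\nu\in[0,1]$ if $\int_{-\infty}^0|uG|\,du<\infty$ and, for $u>0$, $G$ is locally Lipschitz with

$$
|G(u)|\lesssim u^{-1-a}\min(1,u^{-\nu}),\qquad |G'(u)|\lesssim u^{-2-a}.
$$

**Lemma 2.** *If $G$ has order $\nu$, then uniformly in $m\ge\sigma$,*

$$
J[G]=O(\sigma^{-1-a-\nu'}),\qquad \nu'=a+(1-a)\nu,
$$

*and $J_K[G]-J[G]=O(\sigma^{-2-a})$.*

*Proof.* In the first term of (S3), the bracket is $O(|u|\sigma^{-2-a})$. Moreover,

$$
\int_0^\sigma u^{-a}\min(1,u^{-\nu})\,du\lesssim\sigma^{1-\nu'} .
$$

For $\nu<1$ this holds because the integrand is at most $u^{-\nu'}$. For $\nu=1$ the integral converges.

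The second and fourth terms are $O(\sigma^{-1-2a-\nu})$, and $a+\nu\ge\nu'$. With $x=\sigma-u$, the third term is bounded by a constant times

$$
\sigma^{-1-a}\int_0^\infty\min(x/\sigma,\sigma^{-\nu})\,x^{-1-a}\,dx\lesssim\sigma^{-1-a-\nu'} .
$$

For $J_K-J$, the kernel is $O(x^{-1-a}\min(1,1/x))$ and its derivative is $O(x^{-2-a})$. The first bracket is then $O(\sigma^{-2-a}\min(|u|,1))$, which is integrable against $|G|$. The third term is at most a constant times $\sigma^{-2-a}\int_0^\infty x^{-a}\min(1,1/x)\,dx$. The other two terms are $O(\sigma^{-2-2a})$. ∎

By Lemma 1, $\Gamma$ has order 0. The difference $\Gamma_\xi-\Gamma$ has order 1, with constants that grow polynomially in $|\xi|$. Indeed, for $u\ge1+|\xi|$ we have $\Gamma_\xi/\Gamma=1+O(|\xi|/u)$ and $|\Gamma_\xi'|\lesssim u^{-2-a}$. For smaller positive $u$, both functions and their derivatives are bounded. For $u<0$, both are $O(e^{z_iu})$.

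Now insert (S4) into (S1). Lags $|\xi|>s$ contribute an exponentially small amount. For the other lags, $|\sigma_\xi-s|\le|\xi|/2\le s/2$. By the formula for $\partial_\sigma J_K$ and Lemma 2, we may replace $\Gamma_\xi(\sigma_\xi)$ by $\Gamma(s)$ and $J_K[\Gamma_\xi](\sigma_\xi,m)$ by $J[\Gamma](s,m)$. Each error is $s^{-2-a}$ times a polynomial in $|\xi|$, which is integrable against $D$.

The remaining terms are

$$
K_i(m)+K(m)\int d\xi\,D(\xi)\int_{\mathbb R}\Gamma_\xi=E\,m^{-1-a}+O(s^{-2-a}),\qquad E>0 .
$$

Rescale $\gamma$ by a constant so that $E=q$. Then

$$
\gamma(s)\gamma(s+t)C=q\,m^{-1-a}+\Gamma(s)S(t)+T_+J[\Gamma](s,m)+O(s^{-2-a}). \tag{S5}
$$

At $t=0$, using $S(0)=1-q$,

$$
q\,\Gamma(s)=q\,s^{-1-a}+T_+J[\Gamma](s,s)+O(s^{-2-a}). \tag{S6}
$$

### 4. Proof of Theorem 1

Let $\Gamma_*(u)=u^{-1-a}$ for $u>0$ and $\Gamma_*=0$ otherwise. By (S6) and Lemma 2, $\Gamma-\Gamma_*$ has order $a$. A second use of Lemma 2 gives $J[\Gamma]=J[\Gamma_*]+O(s^{-1-a-b})$. Direct integration gives

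$$
J[\Gamma_*](s,m)=K_0m^{-1-2a}B_{s/m}-c_0s^{-1-a}t^{-a}.
$$

As $t\to0$ this tends to $2K_0B_{1/2}s^{-1-2a}$. Hence

$$
\Gamma(s)=s^{-1-a}\left[1+\frac{2T_+K_0B_{1/2}}{q}\,s^{-a}+O(s^{-b})\right]. \tag{S7}
$$

Divide (S5) by $\gamma(s)\gamma(s+t)$ and put $w=(1+y)^{(1+a)/2}$. Because $b<\min(1,2a)$, the three terms become, up to $O(s^{-b})$,

$$
qg-gT_+K_0B_{1/2}\left[s^{-a}+(s+t)^{-a}\right],\qquad wS(t),\qquad gT_+K_0m^{-a}B_{s/m}-wT_+c_0t^{-a}.
$$

For the middle term, Lemma 1 and (S7) give $\gamma(s)/\gamma(s+t)-w=O(\min(y,s^{-a}))$. We then use $\min(y,s^{-a})\,S(t)\lesssim y^as^{-a(1-a)}t^{-a}=s^{-b}$.

Adding the three terms yields

$$
C=g\,[q+\phi S]+(w-g\phi)\left[S-T_+c_0t^{-a}\right]+O(s^{-b}).
$$

Finally, $w-g\phi=O(t/s)$, and $t\,|S-T_+c_0t^{-a}|$ is bounded by Eq. (5). The second term is therefore $O(1/s)$. ∎

### 5. Proof of Theorem 2

Suppose that such a protocol exists, and let $\gamma$ and $\Gamma$ refer to it. Equation (S1) becomes

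$$
Q\equiv\gamma(s)\gamma(s+t)C_{\Theta(\cdot)}=K_i(m)+\int_0^s\Theta(u)\Gamma(u)K(m-u)\,du, \tag{S8}
$$

where $K_i$ now has the prefactor $T_i$. All limits below are $s\to\infty$ at fixed $y>0$.

*Step 1: $\Gamma$ is integrable.* Put $M(s)=\lim_{x\to\infty}x^{1+a}K_i(x)+K_0\int_0^s\Theta\Gamma$. Up to factors $1+o(1)$, $Q$ lies between $M(s)m^{-1-a}$ and $M(s)(m-s)^{-1-a}$. By assumption, $C_{\Theta(\cdot)}\to qg(y)$. Comparing the final times $\ell s$ and $2\ell s$ gives

$$
\limsup_{s\to\infty}\frac{\gamma(2\ell s)}{\gamma(\ell s)}\le\left(\frac{\ell+1}{2\ell-1}\right)^{1+a}\frac{g(\ell-1)}{g(2\ell-1)} .
$$

Letting $\ell\to\infty$, we find $\limsup\Gamma(2u)/\Gamma(u)\le2^{-1-a}<1/2$. Thus $\Gamma$ is integrable. Rescale $\gamma$ so that $M(\infty)=q$.

*Step 2: the form of $\gamma$.* Write $\gamma(u)=u^{-(1+a)/2}e^{h(u)}$. Equation (S8) gives

$$
C_{\Theta(\cdot)}=g\,e^{-h(s)-h(s+t)}\,[q+I+O(1/s)], \tag{S9}
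$$

$$
I=m^{1+a}\int_0^\infty\Theta(u)\Gamma(u)\left[\mathbf 1_{u<s}K(m-u)-K(m)\right]du .
$$

Dominated convergence gives $I\to0$, so $h(s)+h(s+t)\to0$. Applying this to the time pairs $(s,2s)$, $(2s,4s)$, and $(s,4s)$ shows that $h\to0$. It follows that $I=O(s^{-a})$. By assumption and Theorem 1, $C_{\Theta(\cdot)}=qg+O(s^{-a})$. The same three pairs now give $h(s)=O(s^{-a})$.

*Step 3: the mean temperature.* Set $t=0$ in (S8), split the integral at $s/2$, and divide by $\Gamma(s)$. Dominated convergence gives

$$
1=q+\int_0^{s/2}\Theta(s-x)K(x)\,dx+o(1).
$$

Since $\int_0^\infty K=1$ and $\Theta$ is bounded, the mean of $\Theta$ over $[\alpha s,\beta s]$ tends to $1-q=T_\infty$ for all $0<\alpha<\beta$. Hence $\int\Theta(sv)\psi(v)\,dv\to T_\infty\int\psi$ for every integrable $\psi$.

*Step 4: contradiction.* Substitute $u=sv$ in $s^aI$. The factor multiplying $\Theta(sv)$ converges pointwise. It is dominated by a constant times $\min(v^{-a},v^{-1-a})$, so it converges in $L^1$. Step 3 then gives $I=T_\infty K_0m^{-a}B_{s/m}+o(s^{-a})$.

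Comparing (S9) with Theorem 1, we obtain

$$
(T_+-T_\infty)K_0m^{-a}B_{s/m}=T_+K_0B_{1/2}\left[s^{-a}+(s+t)^{-a}\right]-q\,[h(s)+h(s+t)]+o(s^{-a}).
$$

Multiply by $s^a$ and let $s\to\infty$. The right side is then bounded by a constant independent of $y$. The left side diverges as $y^{-a}$ when $y\to0$, because $T_+>T_\infty$. This is a contradiction. ∎

### 6. Proof of Theorem 3

Let $\Gamma_p$ be the normalized function of Sec. 3 for the passive glass at $T_\infty$. Put $\tilde\Gamma(u)=\zeta^{-1-a}\Gamma_p(u/\zeta)$. Since the kernel of $J$ is a pure power,

$$
J[\tilde\Gamma](s,m)=\zeta^{-1-2a}J[\Gamma_p](s/\zeta,m/\zeta).
$$

Because $T_\infty\zeta^a=T_+$, the pair $\tilde\Gamma$, $C_{T_\infty}(s/\zeta,t/\zeta)$ satisfies (S5) with the same $q$ and $T_+$. The only change is that $T_\infty c(t/\zeta)$ replaces $S(t)$. These two functions agree at $t=0$, so $R=\Gamma-\tilde\Gamma$ obeys

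$$
qR(s)=T_+J[R](s,s)+O(s^{-2-a}). \tag{S10}
$$

The function $R$ has order 0. By Lemma 2 and (S10), order $\nu$ implies order $a+(1-a)\nu$. Iterating shows that $R$ has every order $\nu<1$. Taking $\nu>1-a$, we see that the first, second, and fourth terms of $J[R]$ in (S3) are $O(s^{-2-a})$.

Suppose that $s^{2+a}|R(s)|$ is unbounded. Choose arbitrarily large $s$ at which it equals its maximum over $[1,s]$. Say $R(s)>0$, as the other sign is symmetric. For $s/2\le u\le s$,

$$
R(u)-R(s)\le R(s)\left[(s/u)^{2+a}-1\right]\lesssim R(s)\,\frac{s-u}{s}.
$$

The third term of $J[R](s,s)$ is therefore at most a constant times $s^{-a}R(s)$. Equation (S10) gives $[q-O(s^{-a})]R(s)\lesssim s^{-2-a}$, a contradiction.

Thus $R$ has order 1. It follows that $\tilde\Gamma/\Gamma=1+O(1/s)$ and $J[R](s,m)=O(s^{-2-a})$. Subtracting the two versions of (S5) gives

$$
C(s,t)-C_{T_\infty}(s/\zeta,t/\zeta)=\frac{\gamma(s)}{\gamma(s+t)}\left[S(t)-T_\infty c(t/\zeta)\right]+O(1/s).
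$$

By Eqs. (5) and (10), the bracket is $O((1+t)^{-1-a})$. ∎

### 7. Proof of Theorem 4

An overbar denotes an average over particles and noise. If $\Theta/\zeta\ne T$ on a set of times of positive measure, the two processes have different quadratic variations and $H=\infty$. Assume therefore that $\Theta/\zeta=T$.

Let $\hat{\mathbf n}_i(u)$ be the conditional mean of $\mathbf n_i(u)$ given all positions during $[t_w,u]$. We use two standard results [11]. By the innovation theorem, the positions have drift $\mathbf F_i+f\hat{\mathbf n}_i$ in their own filtration. By Girsanov's theorem, the relative entropy is that of the initial distributions plus $1/4T$ times the time-integrated mean squared difference of the drifts. Hence

$$
\frac HN\ge\frac1{4T}\int\overline{\left|(1-\zeta^{-1})\mathbf F+f\hat{\mathbf n}\right|^2}\,du
\ge\frac{f^2}{4T}\int\left[\overline{|\hat{\mathbf n}|^2}-\frac{(\overline{\mathbf n\cdot\mathbf F})^2}{F_0^2}\right]du. \tag{S11}
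$$

In the second step we minimized over the scalar $1-\zeta^{-1}$ and used $\overline{\hat{\mathbf n}\cdot\mathbf F}=\overline{\mathbf n\cdot\mathbf F}$.

*The first term.* We compare $\hat{\mathbf n}_i$ with the linear Kalman–Bucy estimate [11]. Put $\beta=\tau_r^{-1}\sqrt{T_+/T}$, $\alpha=\beta+\tau_r^{-1}$, and

$$
\boldsymbol\Lambda_i=\int_{t_w}^ue^{-\beta(u-v)}\left[d\mathbf r_i(v)-\mathbf F_i(v)\,dv\right].
$$

This is a function of the observed positions. By Eq. (1),

$$
\langle\hat{\mathbf n}_i\cdot\boldsymbol\Lambda_i\rangle=\langle\mathbf n_i\cdot\boldsymbol\Lambda_i\rangle=\frac f\alpha\left[1-e^{-\alpha(u-t_w)}\right],\qquad 
\langle|\boldsymbol\Lambda_i|^2\rangle\le\frac{2T}\beta+\frac{f^2}{\alpha\beta}.
$$

The Cauchy–Schwarz inequality gives $\overline{|\hat{\mathbf n}|^2}\ge\mu\,[1-e^{-\alpha(u-t_w)}]^2$. The integral over the window is at least $\mu(t-2/\alpha)\ge\mu(t-\tau_r)$.

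*The second term.* The density $p$ is smooth and positive, since the process is uniformly elliptic on a compact space. Define $\mathbf v_i=\mathbf F_i+f\mathbf n_i-T\nabla_i\ln p$ and $W=\overline{\mathbf n\cdot\mathbf v}=f+\overline{\mathbf n\cdot\mathbf F}$. The Fokker–Planck equation and an integration by parts give

$$
\dot\Phi=fW-\overline{|\mathbf v|^2}-\frac T{\tau_r}\,\overline{(\partial_\theta\ln p)^2}\le fW-W^2 .
$$

Consequently,

$$
(\overline{\mathbf n\cdot\mathbf F})^2=(W-f)^2\le f^2-2(fW-W^2)\le f^2-2\dot\Phi .
$$

The integral over the window is at most $f^2t+2\Delta\Phi$. Inserting both estimates into (S11) proves Eq. (12). ∎
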